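# Hall Conductivity and Percolation Thresholds of the Two-Dimensional Magnetic Lorentz Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a charged particle among Poisson distributed hard disks of fixed density $\rho$ in a perpendicular magnetic field $B$. We determine the conductivity tensor exactly in both insulating phases, including their critical lines. The Ohmic part vanishes. The Hall part equals $e^{\pi\rho}/2B$ for $B\ge B_c$ and zero for $\rho\ge\rho_c$. On both critical lines the mean square displacement is proved to be subdiffusive by a power. We also prove that the percolation field $B_c$ is the exact threshold for confinement: at every $\rho<\rho_c$ and every field slightly below $B_c$, trajectories escaping to infinity exist almost surely.

## I. Introduction

An electron film with a random pattern of antidots is a close laboratory realization of the Lorentz gas, and its magneto-conductivity agrees well with classical simulations [1]. The theory is most complete in the Boltzmann–Grad limit. There the kinetic equation of Bobylev et al. [2] has been derived rigorously [3], and diffusion has been proved on times that diverge as the disks shrink [4]. In this paper the density, the disk radius and the field are all fixed.

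We use the units of Kuzmany and Spohn [5] and identify the plane with $\mathbb C$. The scatterers are disks of radius 1, which may overlap. Their centers $y_j$ form a Poisson process of density $\rho>0$, with expectation $\mathbb E$. In the free region $F$ outside the disks the particle obeys $\dot x=v=e^{i\varphi}$, $\dot v=iBv$, and it is reflected elastically at the boundary. The radius of gyration is $R=1/B$.

As usual for billiards, the flow exists for almost every initial condition and preserves $dm=d^2x\,d\varphi/2\pi$. A translation covariant observable has the equilibrium average

$$\langle f\rangle=\frac{e^{\pi\rho}}{|\Lambda|}\,\mathbb E\int_{x\in\Lambda\cap F}f\,dm ,\tag{1.1}$$

which does not depend on the square $\Lambda$ and is stationary in time. The dimensionless Ohmic and Hall conductivities $D_{11}$, $D_{12}$ are the limits as $z\downarrow0$ of

$$D_{11}(z)+iD_{12}(z)=D(z)=\frac12\int_0^\infty dt\,e^{-zt}\langle\bar v(0)v(t)\rangle .\tag{1.2}$$

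The mean square displacement is $\Delta(t)=\langle|x(t)-x(0)|^2\rangle$.

There are two ways to confine the particle. For $\rho\ge\rho_c\approx0.359$ the free region consists of bounded cavities. For $\rho<\rho_c$ a strong field prevents hopping between distant disks [2,6]. This certainly happens [5] above

$$B_c=\big(\sqrt{\rho_c/\rho}-1\big)^{-1}.\tag{1.3}$$

Kuzmany and Spohn concluded that $D_{11}=0$ for $B>B_c$ and for $\rho>\rho_c$, and left two questions open. The first is the value of $D_{12}$ in these phases. They computed the contributions of free circles and of orbits around one disk, which gave about half of their simulated value. The second is whether (1.3) is the true threshold or only an upper bound. Schirmacher et al. [7] later confirmed (1.3) numerically to two digits and observed $\Delta(t)\sim t^{0.58}$ at $B_c$. We know of no proof of sharpness or of critical subdiffusion for this model.

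In Section II we compute $D_{12}$ in both phases, with no assumption on mixing (Theorem 1). On the critical lines this requires a subdiffusive bound, which is proved in Section III (Theorem 2). In Section IV we construct escaping trajectories below $B_c$ (Theorem 3). Section V compares the results with earlier work and states their limits. Two percolation estimates are proved in the appendices.

## II. The static conductivity

We use the following facts about Poisson disks of radius $r$ [8, Theorems 1.1–1.3]. An *arm* is a path from a fixed bounded set to distance $L$. (By Harris' inequality such a set may replace the single point used in [8].)

**(P1)** If $\rho r^2<\rho_c$, the probability of an occupied arm decays faster than any power of $L$. If $\rho r^2>\rho_c$, the same holds for a vacant arm, and almost surely there is an unbounded occupied component.

**(P2)** If $\rho r^2=\rho_c$, all occupied and vacant components are almost surely bounded. An occupied arm has probability at most $CL^{-\beta}$, with a universal $\beta\in(0,1]$. For large rectangles of fixed shape, the probability of an occupied crossing stays away from 0 and 1.

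Constants $C$ may change from line to line.

**Theorem 1.** *(a) If $\rho<\rho_c$ and $B\ge B_c$, then*

$$D_{11}=0,\qquad D_{12}=\frac{e^{\pi\rho}}{2B}.\tag{2.1}$$

*(b) If $\rho\ge\rho_c$ and $B\ge0$, then $D_{11}=D_{12}=0$.*

*The limit $z\downarrow0$ is approached with error $O(z)$ off the critical lines and $O(z^\kappa)$ on them, with $\kappa$ from Theorem 2.*

*Proof.* For $B>0$ the guiding center $c=x+iRv$ is constant between collisions, and $dm=d^2c\,d\varphi/2\pi$. Call the open disk $U_j$ of radius $1+R$ about $y_j$ the *halo* of scatterer $j$. A *cluster* is a connected component of the union of the halos. Just before and just after a collision with scatterer $j$ one has $c\in U_j$. Hence the cluster containing $c$ is conserved. Note that $B\ge B_c$ means $\rho(1+R)^2\le\rho_c$.

Write the time evolution on $L^2(\langle\cdot\rangle)$ as $e^{itH}$ and let $\mu$ be the spectral measure of $v$. Then

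$$D(z)=\frac12\int\frac{\mu(d\lambda)}{z-i\lambda},\qquad \Delta(t)=\int\frac{4\sin^2(\lambda t/2)}{\lambda^2}\,\mu(d\lambda).\tag{2.2}$$

Off the critical lines, (P1) shows that the diameter of the cluster or cavity has a finite second moment. So $\Delta$ is bounded, and averaging (2.2) over $t$ gives $\int\lambda^{-2}d\mu<\infty$. On the critical lines, Theorem 2 and the inequality $\Delta(t)\ge\frac12t^2\mu([-1/t,1/t])$ give $\mu([-\lambda,\lambda])\le C\lambda^{1+\kappa}$. In both cases $\int|\lambda|^{-1}d\mu<\infty$, and

$$\Big|D(z)-\frac i2\int\frac{d\mu}{\lambda}\Big|\le\frac12\int\frac{z\,d\mu}{|\lambda|\sqrt{z^2+\lambda^2}}\tag{2.3}$$

is $O(z)$ or $O(z^\kappa)$, respectively. Thus $D_{11}=0$ and $2D_{12}=\int\lambda^{-1}d\mu$.

Consider case (a). Let $1_n(c)$ indicate that $c$ does not lie in a cluster of diameter larger than $n$. Let $X(c)$ be the barycenter of the cluster of $c$, with $X(c)=c$ outside the halos. Both quantities are conserved. Therefore $\chi_n=1_n\,(x-X)$ is a bounded covariant observable with $iH\chi_n=1_nv$. The spectral measure $\mu_n$ of $1_nv$ then satisfies

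$$\int\frac{d\mu_n}{\lambda}=\langle\bar\chi_nH\chi_n\rangle=\langle1_n\,(x-X)\wedge v\rangle,\tag{2.4}$$

where $u\wedge v=\operatorname{Im}\bar uv$. Multiplication by $1_n$ commutes with $e^{itH}$, and $1_n\uparrow1$ almost surely. So $\mu_n\uparrow\mu$, and (2.4) converges to $2D_{12}$ by dominated convergence.

To evaluate (2.4), allow $x$ to lie inside the scatterers. If $x$ is inside scatterer $j$, then $c\in U_j$ for every $v$. Then $1_n$ and $X$ do not depend on $v$, and the $\varphi$-integral of $1_n(x-X)\wedge v$ vanishes. We may therefore drop the constraint $x\in F$ in (1.1). For each fixed $v$, translation invariance now lets us put $c=0$, that is $x=-iRv$. This gives

$$\langle1_n(x-X)\wedge v\rangle=e^{\pi\rho}\,\mathbb E\Big[1_n(0)\int\frac{d\varphi}{2\pi}\big(R-X(0)\wedge v\big)\Big]=e^{\pi\rho}R\;\mathbb E\,1_n(0).\tag{2.5}$$

The limit $n\to\infty$ yields (2.1).

In case (b), let $X$ be the barycenter of the cavity containing $x$, and let $1_n$ indicate that its diameter is at most $n$. Equation (2.4) holds as before. Now $1_n$ and $X$ are independent of $v$, so its right side is zero. ∎

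## III. Subdiffusion at the thresholds

**Theorem 2.** *There is a universal $\kappa\in(0,1)$ with the following property. If $\rho<\rho_c$ and $B=B_c$, or if $\rho=\rho_c$ and $B\ge0$, then $\Delta(t)\le Ct^{1-\kappa}$ for all $t\ge1$.*

For the random walk on a critical planar cluster, subdiffusion is due to Kesten [9]. Our motion is deterministic, and we bound instead the phase space flux through narrow passages. Such passages were singled out heuristically in [10] for $\rho_c$ and in [7] for $B_c$.

Let $G_r$ be the graph joining two centers when their *overlap* $o_{jk}=2r-|y_j-y_k|$ is positive. The following lemma is proved in Appendix A.

**Lemma 1.** *Let $\rho r^2=\rho_c$ and $a=\beta/20$. For some $a'>0$ and all large $\ell$, an $\ell\times6\ell$ rectangle has the following two properties with probability at least $1-C\ell^{-a'}$.*

*(i) One can delete at most $\log^2\ell$ edges, each of overlap at most $2\ell^{-a}$, so that no remaining path of $G_r$ in the rectangle comes within $2r$ of both long sides.*

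*(ii) Move each long side outward by 1. The widened rectangle contains a polygonal line, with vertices at centers, that comes within $2r$ of both short sides. The disks of radius $r$ about its vertices cover it, except for gaps of total length at most $\ell^{-a}\log^2\ell$.*

*Proof of Theorem 2.* Take $r=1+R$ if $B=B_c$, and $r=1$ if $\rho=\rho_c$. Put $\Lambda_\ell=[-\ell,\ell]^2$. Consider $[\ell,2\ell]\times[-3\ell,3\ell]$ and its rotations by right angles about the origin. Call $w\in\ell\mathbb Z^2$ *good* if the four translates of these rectangles by $w$ satisfy (i) and (ii).

We claim that a good $w$ has a *gate*. By this we mean a surface in phase space, of flux at most $\ell^{-a/2}$, that is met by every trajectory going from $w+\Lambda_{\ell/2}$ to the outside of $w+\Lambda_{3\ell}$.

For $\rho=\rho_c$, the trajectory must cross one of the four polygonal lines, and it can do so only in a gap. The flux through a gap is at most its length.

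For $B=B_c$, the scatterers hit in succession form a walk in $G_r$, since consecutive halos share a guiding center. This walk traverses one of the four rectangles the short way, so it uses a deleted edge $\{j,k\}$. The particle then leaves $j$ or $k$ with $c\in U_j\cap U_k$. A circle of gyration leaves a given scatterer at most once, and $\dot\varphi=B$. The flux of these departures is therefore at most $(B/\pi)|U_j\cap U_k|\le Co_{jk}^{3/2}$. Summing over gaps or deleted edges proves the claim for large $\ell$.

Fix an integer $K\ge3/a'$. For $n=1,\dots,K$ consider the ring of sites with $|w|_\infty=8n\ell$. Different rings depend on disjoint regions. So the probability that every ring contains a bad site is at most $C\ell^{-3}$.

Suppose one ring is entirely good. A trajectory that starts in $\Lambda_{\ell/2}$ and moves farther than $20K\ell$ must then meet one of its gates. By invariance of $m$, the initial conditions that do so before time $t$ have measure at most $t$ times the total flux. Using (1.1) with $\Lambda=\Lambda_{\ell/2}$ and putting $L=20K\ell$, we obtain for all large $L$ and all $t$

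$$\big\langle1\{|x(t)-x(0)|>L\}\big\rangle\le C\,t\,L^{-2-a/2}+CL^{-3}.\tag{3.1}$$

Integration against $2L\,dL$ over $L\ge L_0$ gives $\Delta(t)\le L_0^2+CtL_0^{-a/2}+C$. The choice $L_0=Ct^{2/(4+a)}$ proves the theorem with $\kappa=a/(4+a)$. ∎

## IV. Hopping below the critical field

For $B\ge B_c$, almost surely all clusters are bounded, and hence so are all trajectories. We show that this fails immediately below $B_c$.

**Theorem 3.** *For every $\rho<\rho_c$ there is $B_1<B_c$ with the following property. For each $B\in(B_1,B_c)$ there is almost surely a trajectory with $|x(t)|\to\infty$, all of whose collisions are transversal and occur at smooth boundary points.*

The trajectory will consist of nearly grazing collisions, so that its guiding center follows the boundary of the halos. It ignores any neighboring halo whose overlap is less than the depth of the guiding center. This allows it to pass from one boundary curve to another.

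Put $r=1+R=r_c+h/4$, where $r_c=\sqrt{\rho_c/\rho}>1$. We must treat all small $h>0$. Constants in this section depend only on $\rho$.

### A. A route to infinity

The *depth* of a point in $U_j$ is $d_j(c)=r-|c-y_j|$. Almost surely no two circles $\partial U_j$ are tangent and no three share a point. An intersection point $p$ of $\partial U_j$ and $\partial U_k$ is a *corner* of the edge $\{j,k\}$. We measure its distance from degeneracy by

$$\eta(p)=\min\Big\{1,\ |y_j-y_k|,\ o_{jk},\ \min_{l\ne j,k}|d_l(p)|\Big\}.\tag{4.1}$$

For $\epsilon<1$, the expected number of corners with $|p|\le L$ and $\eta(p)\le\epsilon$ is at most $CL^2\epsilon$. By Borel–Cantelli, almost surely

$$\inf_p\,(1+|p|)^4\eta(p)>0.\tag{4.2}$$

An edge of $G_r$ is *weak* if its overlap is at most $h$. A weak edge is *calm* if, for every integer $n\ge0$, all corners of other edges within distance $2r(n+2)$ of its midpoint satisfy

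$$\eta(p)^{10}>(2h)^{(3/2)^n}.\tag{4.3}$$

Delete the calm edges. The union of the closed halos of a remaining component is called a *piece*. The following lemma is proved in Appendix B.

**Lemma 2.** *For each sufficiently small $h$, the probability that a given unit square meets a piece of diameter at least $L$ is $O(L^{-3})$.*

Thus every piece is bounded, and its outer boundary is a Jordan curve. Fill each piece by adding the interior of this curve. By Borel–Cantelli, only finitely many lattice unit squares $Q$ meet a piece of diameter at least $\operatorname{dist}(0,Q)/2$. So a bounded set meets only finitely many filled pieces, and each filled piece lies in a maximal one.

Since $\rho r^2>\rho_c$, there is an unbounded cluster, and the maximal filled pieces cover it. Hence there is an infinite sequence $P_0,P_1,\dots$ of distinct maximal filled pieces in which consecutive ones intersect. By maximality their boundary curves $\Gamma_0,\Gamma_1,\dots$ intersect as well.

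Suppose the edge $\{j,k\}$ joins different pieces, so that it is calm. Then the lens $\overline U_j\cap\overline U_k$ meets no third closed halo. Indeed, a third center would be adjacent to both $j$ and $k$. By (4.3) neither of these two edges is weak, so $j$ and $k$ would belong to the same piece.

It follows that $\Gamma_n$ and $\Gamma_{n+1}$ each contain one of the two sides of such a lens. Choose one lens for each $n$. Follow $\Gamma_n$ counterclockwise until it reaches the chosen lens. At that corner $\Gamma_{n+1}$ is leaving the lens, and we continue along $\Gamma_{n+1}$. Less than one turn is made on each curve, so the sides of a chosen lens are never traversed.

Starting at the first change of curve, we obtain counterclockwise arcs $A_n\subset\partial U_{j_n}$, $n\ge0$, running from $p_n$ to $p_{n+1}$, with $|p_n|\to\infty$. They have two properties.

**(R1)** At $p_n$ the counterclockwise circle $\partial U_{j_{n-1}}$ enters $U_{j_n}$, and $p_n$ lies in no third closed halo.

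**(R2)** If $A_n$ meets an open halo $U_l$, then $\{j_n,l\}$ is calm and neither of its corners is among the $p_m$.

### B. Choice of depths

Fix a small $\delta_*>0$, depending only on $\rho$, and assume $2h\le\delta_*$. Set

$$s_m=\min\{\delta_*,\eta(p_m)^{10},\eta(p_{m+1})^{10}\},\qquad \delta_n=\inf_{m\ge0}\,s_m^{(2/3)^{|n-m|}},\tag{4.4}$$

and $\delta_{-1}=\delta_0$. Since $|p_m|\le|p_0|+2rm$, (4.2) gives $\delta_n>0$. By construction,

$$\delta_n\le\delta_*,\qquad \eta(p_n),\,\eta(p_{n+1})\ge\delta_n^{1/10},\qquad \delta_{n\pm1}\le\delta_n^{2/3}.\tag{4.5}$$

If $A_n$ meets $U_l$, the endpoints of $A_m$ lie within $2r(|n-m|+1)$ of the midpoint of $\{j_n,l\}$. Then (R2) and (4.3) give

$$\delta_n\ge2h>o_{j_nl}.\tag{4.6}$$

### C. The trajectory

A collision with scatterer $j$ reflects $c$ in the line through $y_j$ and the point of impact. For small depth $u=d_j(c)>0$, this is a counterclockwise rotation $T_j$ about $y_j$ by an angle $\alpha(u)$. The cosine rule gives

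$$\cos\frac{\alpha(u)}2=\frac{1+(r-u)^2-R^2}{2(r-u)},\qquad \alpha(u)=\sqrt{8Ru/r}\,\big(1+O(u)\big).\tag{4.7}$$

The twist diverges as $u\to0$. We exploit it as one does for linked twist maps [11].

Consider the corner $p_n$, and write $j=j_{n-1}$, $k=j_n$, $\eta=\eta(p_n)$, $s=|y_j-y_k|$. The functions $d_j,d_k$ have unit gradients and bounded second derivatives near $p_n$. Their Jacobian at $p_n$ has modulus $s\sqrt{4r^2-s^2}/2r^2\ge\eta/C$. So they are coordinates in a disk of radius $\eta/C$ about $p_n$, and the inverse map has Lipschitz constant at most $C/\eta$. By (R1), in this disk a counterclockwise rotation about $y_j$ increases $d_k$, and one about $y_k$ decreases $d_j$. Both rates are at least $\eta/C$.

Given numbers $u_n\in[\delta_n,2\delta_n]$, let $c_n$ be the point near $p_n$ with $d_{j_{n-1}}=u_{n-1}$ and $d_{j_n}=u_n$. By (4.5) it exists for small $\delta_*$, and

$$|c_n-p_n|+|c_{n+1}-p_{n+1}|\le C\delta_n^{2/3-1/10}=C\delta_n^{17/30}.\tag{4.8}$$

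Let $\theta_n$ be the angle subtended by $A_n$. We have $r\theta_n\ge|p_{n+1}-p_n|\ge\eta(p_n)\ge\delta_n^{1/10}$. The middle inequality holds because $p_{n+1}$ either lies on a third circle or is the other corner of $\{j,k\}$, at distance $\sqrt{4r^2-s^2}\ge o_{jk}$.

The points $c_n$ and $c_{n+1}$ lie on the same circle about $y_{j_n}$. The angle from the first to the second is a continuous function $\Theta_n(u_{n-1},u_n,u_{n+1})=\theta_n+O(\delta_n^{17/30})$. Put $\nu_n=\lfloor0.8\,\theta_n/\alpha(\delta_n)\rfloor$, which is a large integer. Since $0.8<1<0.8\sqrt2$, the function

$$\nu_n\alpha(u_n)-\Theta_n\tag{4.9}$$

is negative for $u_n=\delta_n$ and positive for $u_n=2\delta_n$, whatever the values of $u_{n\pm1}$. By the Poincaré–Miranda theorem (the intermediate value theorem on a cube), any finite number of the functions (4.9) have a common zero. By compactness they all do. For this choice of the $u_n$,

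$$T_{j_n}^{\nu_n}c_n=c_{n+1}\qquad\text{for all }n\ge0.\tag{4.10}$$

It remains to check that the particle really performs these collisions.

First, by (R1), (4.5) and (4.8), $c_n$ lies in no third closed halo. The scatterers $j_{n-1}$ and $j_n$ cut arcs of length $O(\sqrt{u_{n-1}})$ and $O(\sqrt{u_n})$ from the circle of gyration about $c_n$. The midpoints of these arcs are at least $\eta(p_n)/C$ apart, so the arcs are disjoint. A particle leaving $j_{n-1}$ on this circle therefore hits $j_n$ next.

Second, write $j=j_n$. The intermediate guiding centers lie on the arc $A'$ of depth $u_n$ from $T_jc_n$ to $T_j^{-1}c_{n+1}$. Since $\alpha(u_n)$ is much larger than the bound (4.8), the radial projection of $A'$ is contained in $A_n$. We claim that $d_l<0$ on $A'$ for every $l\ne j$.

The triangle inequality gives $d_l\le o_{jl}-u_n$ on $A'$. This proves the claim if $l$ is not adjacent to $j$, and by (4.6) also if $A_n$ meets $U_l$.

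In the remaining case, the ray from $y_j$ through $y_l$ misses $A_n$, because it crosses $\partial U_j$ inside $U_l$. So $d_l$ attains its maximum over $A'$ at an endpoint. At the endpoint $T_jc_n$ we have

$$d_l\le\begin{cases}2\delta_n^{2/3}-C^{-1}\delta_n^{1/10+1/2},& l=j_{n-1},\\[2pt] -\delta_n^{1/10}+C\delta_n^{1/2},& l\ne j_{n-1}.\end{cases}\tag{4.11}$$

Both bounds are negative for small $\delta_*$. The other endpoint is treated in the same way, with $j_{n+1}$ in place of $j_{n-1}$.

Thus the particle hits scatterer $j_n$ exactly $\nu_n$ times and then moves on to $j_{n+1}$. Each collision is transversal and involves only one scatterer. The guiding center stays within a bounded distance of $A_n$, so $|x(t)|\to\infty$. This proves Theorem 3. ∎

## V. Discussion

Equation (2.1) sums the contributions of clusters of all sizes. For $R<1$, the free circles found in [5] carry the fraction $e^{-\pi\rho(1+R)^2}$ of it. At $\rho=0.1$ and $1.5\le B\le2.5$ this fraction lies between 0.42 and 0.54, which explains why a large remainder was seen there.

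The expression of $D_{12}$ as an orbital moment appears in [5] under a mixing hypothesis, and (2.4) removes that hypothesis. The cancellation in (2.5) is of Bohr–van Leeuwen type. The factor $e^{\pi\rho}$ converts the mean electron density into the density between the scatterers. For macroscopic conductors with holes, described by a local Ohm's law, a corresponding insensitivity of the Hall effect to the holes is known [12]. Here it follows from the mechanical motion, with no separation of scales.

Our exponent $\kappa$ is far smaller than the value 0.42 indicated by the simulations of [7].

Theorem 3 identifies $B_c$ as the supremum of the fields that allow escape. By continuity, every neighborhood of the constructed initial condition contains, for each $L$, an open set of initial conditions that travel farther than $L$. The theorem does not show that the escaping trajectories have positive measure, nor that $D_{11}>0$ below $B_c$. We do not settle these questions.

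## Appendix A: Weak links at criticality

We prove Lemma 1. The argument builds on the work of Schramm and Steif [13] and is related to the conditional crossing estimates of [14]. The Mecke formula and the Poincaré and Harris inequalities for Poisson processes can be found in [15].

Take the rectangle $[0,\ell_1]\times[0,\ell_2]$, with $(\ell_1,\ell_2)=(\ell,6\ell)$ for (i) and $(6\ell,\ell)$ for (ii). In this appendix $h=\ell^{-a}$. Realize the centers as $y_j=b_j+ih\xi_j$, where $b=\{b_j\}$ is Poisson of density $\rho$ and the $\xi_j\in\{0,1\}$ are independent fair bits.

Keep the vertices with $b_j\in S=[0,\ell_1]\times[-1,\ell_2]$. Let $f$ indicate that they contain a *crossing*, meaning a path of $G_r$ from $\{\operatorname{Re}y\le2r\}$ to $\{\operatorname{Re}y\ge\ell_1-2r\}$. An occupied horizontal crossing of $[0,\ell_1]\times[\ell_2/3,2\ell_2/3]$ implies $f=1$. In turn, $f=1$ implies one of $[\ell_1/3,2\ell_1/3]\times[-\ell_2,2\ell_2]$. So (P2) gives $2\gamma\le\mathbb Ef\le1-2\gamma$ for some $\gamma>0$. We first show that $q=\mathbb E(f\mid b)$ is nearly constant.

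**Step 1: $q$ depends weakly on each point.** Let $\psi(x)$ be the probability, given $b$, that an extra vertex at $x$ changes $f$ from 0 to 1. Put $g(x)=\psi(x+ih)-\psi(x)$ on $S$ and $g=0$ elsewhere.

Adding $x\in S$ to $b$ raises $q$ by $\psi(x)+g(x)/2$. In the enlarged configuration, the conditional covariance of $f$ with the new sign $2\xi-1$ is $g(x)/2$. Bessel's inequality for the signs and Mecke's formula give

$$\rho\int_S\mathbb E\,g^2\le4.\tag{A1}$$

Let $M=\lceil h^{-1}\log^2\ell\rceil$. For $x\in S$, one of the two progressions $x\pm inh$, $0\le n\le M$, stays in $S$. It contains at least $C^{-1}\log^2\ell$ points with disjoint $(2r+1)$-neighborhoods. The function $\psi$ vanishes at any such point whose neighborhood contains no $b_j$. Hence, except with probability $\exp(-C^{-1}\log^2\ell)$, telescoping gives $\psi(x)^2\le M\sum_{|n|\le M}g(x+inh)^2$. With (A1),

$$\mathcal E:=\rho\int_S\mathbb E(\psi+g/2)^2\le CM^2.\tag{A2}$$

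Divide $S$ into cells by the unit grid. The marked configurations in different cells are independent. Let $f=\sum_If_I$ be the orthogonal (Hoeffding) decomposition over sets $I$ of cells, and put $f^{(k)}=\sum_{|I|=k}f_I$. Define $q^{(k)}$ likewise. The Poincaré inequality, applied in each cell, gives

$$\sum_kk\,\|q^{(k)}\|^2\le\mathcal E.\tag{A3}$$

**Step 2: $f$ has little weight at low order.** Choose $s$ uniformly in $[\ell_1/3,2\ell_1/3]$ and inspect the cells meeting the strip $|\operatorname{Re}x-s|\le r$. Then repeatedly inspect all cells within $2r+1$ of a vertex known to be connected to a vertex in the strip. This determines $f$, since every crossing has a vertex in the strip.

A cell farther than $\sqrt\ell$ from the strip is inspected only if an occupied arm of length $\sqrt\ell/2$ starts near it. By (P2), each cell is therefore inspected with probability at most $\delta=C\ell^{-\beta/2}=C\ell^{-10a}$.

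The Schramm–Steif inequality now reads

$$\|f^{(k)}\|^2\le k\delta,\qquad k\ge1.\tag{A4}$$

We recall its proof, since our cells are not bits. Let $J$ be the inspected set and $\mathcal F$ the information obtained. Given $\mathcal F$, the other cells keep their law. As a function of those cells, $f^{(k)}$ has order $k$ part $\sum_{|I|=k,\,I\cap J=\emptyset}f_I$. Hence

$$\mathbb E(f^{(k)}\mid\mathcal F)^2\le\mathbb E\big((f^{(k)})^2\mid\mathcal F\big)-\sum_{|I|=k,\,I\cap J=\emptyset}\|f_I\|^2.$$

The right side has mean at most $k\delta\|f^{(k)}\|^2$. Since $\|f^{(k)}\|^2=\mathbb E[f\,\mathbb E(f^{(k)}\mid\mathcal F)]$, Cauchy–Schwarz yields (A4).

We split the covariance of $f$ and $q$ at order $k_0=\ell^{4a}$. By (A2)–(A4),

$$\operatorname{Var}q=\operatorname{Cov}(f,q)\le k_0\sqrt\delta+\sqrt{\mathcal E/k_0}\le C\ell^{-a}\log^2\ell.\tag{A5}$$

So $\gamma\le q\le1-\gamma$, except with probability $C\ell^{-a/2}$.

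**Step 3: few links decide the crossing.** Fix such a $b$ and put $N=\lceil\log\ell\rceil$. Call a pair *undecided* if $2r-h\le|b_j-b_k|<2r+h$. Such a pair has $|o_{jk}|\le2h$. The adjacency of any other pair does not depend on the bits. We use Reimer's inequality [16]: the probability that there are $N$ disjoint sets of bits, each of which forces an event $A$, is at most $\mathbb P(A)^N$.

For (i), say that a crossing *uses* the endpoints of its undecided edges. The bits at these vertices force $f=1$. Except with probability $(1-\gamma)^N$, there are thus no $N$ crossings that use disjoint sets.

Attach a twin to every vertex, and move the undecided edges that are present to the twins. Give the twins capacity one and everything else infinite capacity. By the max-flow min-cut theorem, fewer than $N$ twins block all crossings. Delete the undecided edges at the corresponding vertices. All degrees are at most $\log\ell$, except with probability smaller than any power of $\ell^{-1}$. So at most $\log^2\ell$ edges are deleted, which proves (i).

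For (ii), give cost 0 to edges and cost 1 to undecided pairs that are not edges. Let $\tau(j)$ be the least cost of reaching $j$ from $\{\operatorname{Re}y\le2r\}$. Suppose that $\tau\ge2N$ on all of $\{\operatorname{Re}y\ge\ell_1-2r\}$.

For $0\le n<N$, the bits on $\{\tau=2n\}\cup\{\tau=2n+1\}$ guarantee that no edge leaves the vertex set $\{\tau\le2n\}$. They therefore force $f=0$. These $N$ sets are disjoint, so the supposition has probability at most $(1-\gamma)^N$. Otherwise there is a path with fewer than $2N$ gaps, each of length at most $2h$. This proves (ii). ∎

## Appendix B: Size of the pieces

We prove Lemma 2. The edges that are not weak form the graph $G_{r'}$, where $r'=r_c-h/4$ is subcritical. We show that the weak edges which are not calm have less effect than an increase of the density by $o(h)$.

**Step 1: such edges are rare.** For a lattice unit square $Q$, let $Z_{Q,n}$ indicate that some weak edge with midpoint in $Q$ violates (4.3) at index $n$. This indicator is increasing in the configuration. It depends only on the centers in the $(2r(n+3))$-neighborhood $V_{Q,n}$ of $Q$. With $\epsilon=(2h)^{(3/2)^n/10}$, we claim

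$$w_n:=\mathbb EZ_{Q,n}\le Ch(n+1)^2\sqrt\epsilon.\tag{B1}$$

Apply Mecke's formula. The weak pair $\{j,k\}$ contributes $Ch$. The offending corner $p$ belongs to a pair $\{l,l'\}$ with $l'\notin\{j,k\}$. If $|y_l-y_{l'}|\le\epsilon$ or $o_{ll'}\le\epsilon$, then $y_{l'}$ is confined to an area $C\epsilon$.

Otherwise $|d_m(p)|\le\epsilon$ for a third center $m$. If $m\notin\{j,k\}$, then $y_m$ is confined to an area $C\epsilon$. If, say, $m=j$, parametrize the new centers as $p+re^{i\phi}$, with one angle for each. For $l\ne k$, the point $p$ is confined to an area $C\epsilon$. For $l=k$, it is confined to a subset of $\partial U_k$ of length $C\sqrt\epsilon$. In all cases the remaining integrations contribute at most $C(n+1)^2$. This proves (B1).

Let $S_{Q,n}$ be a square concentric with $Q$, of side $C_0(n+1)$. Choose the integer $C_0$ so that it contains every halo centered in $V_{Q,n}$. Take the union of the disks of radius $r'$ and of the squares with $Z_{Q,n}=1$. The centers of a piece lie in one component of this set. Let $\Phi$ indicate that the set contains an arm to distance $L$. By monotone convergence it suffices to bound $\mathbb E\Phi$ uniformly over finite families of squares.

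**Step 2: the squares may be made independent.** Treat the squares one at a time, in order of decreasing $n$. Replace $S_{Q,n}$ by the concentric square $S^+_{Q,n}$ of three times the side, present independently with probability $w_n$.

At one such step, let $\Phi_0$ be the value of $\Phi$ with this square omitted, and $\Phi_1$ its value with $S^+_{Q,n}$ present. Condition on everything except the centers in $V_{Q,n}$. Then $\Phi_1$ is constant, because $S^+_{Q,n}$ covers the disks of these centers and every untreated square that they influence. Moreover $\Phi_0$ is increasing. Harris' inequality gives

$$\mathbb E\Phi\le\mathbb E\big[\Phi_0+Z_{Q,n}(\Phi_1-\Phi_0)\big]\le\mathbb E\big[\Phi_0+w_n(\Phi_1-\Phi_0)\big].\tag{B2}$$

So the replacement does not lower $\mathbb E\Phi$.

**Step 3: comparison with a higher density.** We use a differential inequality in the manner of Aizenman and Grimmett [17]. Let $P(\lambda,s)$ be the mean of $\Phi$ when the disks have density $\lambda\ge\rho$ and the squares $S^+_{Q,n}$ are present independently with probability $sw_n$, where $0\le s\le1$. Then $\partial_\lambda P=\int I(x)\,d^2x$, where $I(x)$ is the expected increase of $\Phi$ caused by an extra disk at $x$. For small $h$ all $w_n\le1/2$, and so $\partial_sP\le2\sum_{Q,n}w_n\,\mathbb E(\Phi_1-\Phi)$.

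Tile $S^+_{Q,n}$ by $C(n+1)^2$ cells of side $1/2$. Go through the cells and add a uniformly distributed center to each empty one. Since $r'>1$ for small $h$, the square is covered at the end. Treating one cell multiplies the density of the law, relative to the Poisson law, by at most $1+4/\rho$. Summing the successive increments of $\Phi$ gives

$$\mathbb E(\Phi_1-\Phi)\le e^{C(n+1)^2}\int_{S^+_{Q,n}}I(x)\,d^2x.$$

For each $n$, a point lies in at most $C(n+1)^2$ of these squares. With (B1),

$$\partial_sP\le\sigma\,\partial_\lambda P,\qquad \sigma=h\sum_{n\ge0}e^{C(n+1)^2}(2h)^{(3/2)^n/20}.\tag{B3}$$

By dominated convergence, $\sigma=o(h)$. By (B3), $P(\rho+(1-s)\sigma,s)$ is nonincreasing in $s$, so $P(\rho,1)\le P(\rho+\sigma,0)$. For small $h$ we have $(\rho+\sigma)(r_c-h/4)^2<\rho_c$. The lemma now follows from (P1). ∎
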